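\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\setlist{itemsep=1pt,parsep=0pt,topsep=2pt}
\setenumerate{leftmargin=*,label={\rm(\alph*)}}

\let\eps\varepsilon
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\mis}{mis}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{Clique-free subgraphs of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Kohayakawa and Roberts determined how far from bipartite a triangle-free subgraph of $G(n,p)$ with large minimum degree can be, and asked what happens for larger cliques. We answer this question for every clique and every number of colours. Let $r\ge3$, $q\ge r-1$ and $p\ge n^{-2/(r+1)}$. We prove that asymptotically almost surely each $K_r$-free spanning subgraph of $G(n,p)$ whose minimum degree, divided by $pn$, exceeds the dense threshold for $q$-colourability by a constant can be made $q$-partite by deleting $O\big(p^{-1}n+n^{4-r}p^{2-\binom r2}\big)$ edges. The degree condition is optimal, and so is the order of the bound for all $p$ up to a small constant. For $r\ge4$ the bound has a transition at $p=n^{-2/(r+2)}$ which does not occur for triangles. The result follows from a structure theorem, which places all but this many edges inside a dense $K_r$-free graph of nearly the same relative minimum degree.
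\end{abstract}

\maketitle

\section{Introduction}

Forbidding a clique does not bound the chromatic number of a graph, but it does so once the minimum degree is large. In 1974 Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} found the minimum degree which forces a $K_r$-free graph to be $(r-1)$-partite. The corresponding problem for more colours goes back to Erd\H{o}s and Simonovits~\cite{ErdSim}. For triangles it was solved through work of Hajnal (see~\cite{ErdSim}), H\"aggkvist~\cite{Hag}, Jin~\cite{Jin}, Thomassen~\cite{Tho}, and Brandt and Thomass\'e~\cite{BraTho}. Goddard and Lyle~\cite{GodLyl} and Nikiforov~\cite{Nik} carried the solution over to larger cliques. To state the outcome, put
\[
\delta_{r,r-1}=\frac{3r-7}{3r-4}\,,\qquad
\delta_{r,r}=\frac{19r-47}{19r-28}\,,\qquad
\delta_{r,q}=\frac{2r-5}{2r-3}\quad\text{for }q\ge r+1\,.
\]

\begin{theorem}[\cite{AES,BraTho,GodLyl,Jin,Nik}]\label{Thm:Dense}
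Let $r\ge3$ and $q\ge r-1$. Every $K_r$-free graph $G$ with $\delta(G)>\delta_{r,q}\,v(G)$ is $q$-colourable, and no smaller constant than $\delta_{r,q}$ has this property.
\end{theorem}

Our subject is the analogue of this theorem for subgraphs of the random graph $G(n,p)$. Here one must allow some edges to be deleted, and the question is how many. Conlon, Gowers, Samotij and Schacht~\cite{CGSS} used their solution of the K\L R conjecture to obtain an Andr\'asfai--Erd\H{o}s--S\'os theorem which holds asymptotically almost surely (a.a.s.) for $p\gg n^{-2/(r+1)}$ and deletes $o(pn^2)$ edges.

For triangles the true order is known. Allen, B\"ottcher, Kohayakawa and Roberts~\cite{ABKR} showed that $O(p^{-1}n)$ deletions make a triangle-free subgraph bipartite if its minimum degree is at least $(\frac25+\gamma)pn$, and give it bounded chromatic number if its minimum degree is at least $(\frac13+\gamma)pn$. They conjectured that four colours suffice in the second statement. Gao and He~\cite{GaoHe} recently proved this, and obtained the bound $O(p^{-1}n)$ above the threshold $\delta_{3,q}$ for every $q$. The following result shows that this order cannot be improved.

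\begin{theorem}[Allen, B\"ottcher, Kohayakawa, Roberts~{\cite[Theorem~5]{ABKR}}]\label{Thm:ABKR}
Given $q\in\mathbb N$ and $\gamma>0$, there is $c>0$ such that for $n^{-1/2}/c\le p\le c$, a.a.s.\ some triangle-free spanning subgraph of $G(n,p)$ has minimum degree at least $(\frac12-\gamma)pn$ and needs at least $cp^{-1}n$ edge deletions to become $q$-partite.
\end{theorem}

The problem of finding such results for $K_r$ with $r>3$ was posed in~\cite{ABKR}, and we know of no bound better than $o(pn^2)$ for any such~$r$. We solve this problem. The answer is given by
\[
D=D_r(n,p)=
\begin{cases}
pn^2 & \text{if } p\le n^{-2/(r+1)},\\
n^{4-r}p^{2-\binom r2} & \text{if } n^{-2/(r+1)}\le p\le n^{-2/(r+2)},\\
p^{-1}n & \text{if } p\ge n^{-2/(r+2)}.
\end{cases}
\]
The last two expressions agree when $r=3$, but for $r\ge4$ there are three distinct regimes.

\begin{theorem}\label{Thm:Main}
Given $r\ge3$, $q\ge r-1$ and $\gamma>0$, there is $C$ such that the following holds a.a.s.\ for every $p=p(n)$. Each $K_r$-free spanning subgraph $H$ of $G(n,p)$ with $\delta(H)\ge(\delta_{r,q}+\gamma)pn$ becomes $q$-partite after the deletion of at most $\min\big(CD,(\frac1{2q}+\gamma)pn^2\big)$ edges.
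\end{theorem}

We deduce this from a structural statement, in which no colouring is mentioned.

\begin{theorem}\label{Thm:Structure}
Given $r\ge3$, $\frac{2r-5}{2r-3}\le\alpha<\frac{r-2}{r-1}$ and $\gamma>0$, there is $C$ such that the following holds a.a.s.\ for every $p=p(n)$. For each $K_r$-free spanning subgraph $H$ of $G(n,p)$ with $\delta(H)\ge(\alpha+\gamma)pn$ there is a $K_r$-free graph $G$ on the same vertex set such that $\delta(G)>\alpha n$ and $G$ contains all but at most $CD$ edges of $H$. Moreover, $G$ is a blow-up of a graph with at most $C$ vertices.
\end{theorem}

Thus any property of dense $K_r$-free graphs in this degree range which passes to subgraphs holds for $H$ after $O(D)$ deletions. For example, by~\cite{BraTho,GodLyl,Nik} the graph $H\cap G$ is homomorphic to the join of $K_{r-3}$ with an Andr\'asfai or Vega graph. For $r=3$ such a homomorphism was obtained in~\cite{GaoHe}.

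Our last theorem shows that the degree condition and both terms of the bound in Theorem~\ref{Thm:Main} are sharp. The \emph{distance} of a graph from $q$-partite is the least number of edges whose deletion makes it $q$-partite.

\begin{theorem}\label{Thm:Construction}
Given $r\ge3$, $q\ge r-1$ and $\gamma>0$, there is $c>0$ such that for $\frac{\ln n}{cn}\le p\le c$, a.a.s.\ $G(n,p)$ has $K_r$-free spanning subgraphs of each of the following kinds.
\begin{enumerate}
\item\label{Con:D} Minimum degree at least $(\frac{r-2}{r-1}-\gamma)pn$, and distance at least $cD$ from $q$-partite.
\item\label{Con:below} Minimum degree at least $(\delta_{r,q}-\gamma)pn$, and distance at least $cpn^2$ from $q$-partite.
\item\label{Con:sparse} Provided that $p\le cn^{-2/(r+1)}$, minimum degree at least $(1-\gamma)pn$, and distance at least $(\frac1{2q}-\gamma)pn^2$ from $q$-partite.
\end{enumerate}
\end{theorem}

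So, for fixed $\alpha$ and $p$ in this range, the largest distance from $q$-partite of a $K_r$-free spanning subgraph with minimum degree at least $\alpha pn$ is a.a.s.\ $\Theta(pn^2)$ if $\alpha<\delta_{r,q}$, and $\Theta(D)$ if $\delta_{r,q}<\alpha<\frac{r-2}{r-1}$. Part~\ref{Con:below} with large $q$ also shows that the lower bound on $\alpha$ in Theorem~\ref{Thm:Structure} cannot be relaxed. For triangles, versions of~\ref{Con:below} and~\ref{Con:sparse} appear in~\cite{GaoHe}. Some upper bound on $p$ is needed in~\ref{Con:D}, since for $p$ near $1$ Theorem~\ref{Thm:Dense} applies directly to the subgraph.

To see where $D$ comes from, add an edge inside one class of a large $(r-1)$-partite subgraph of $G(n,p)$. The copies of $K_r$ so created can be destroyed one by one, or all at once by destroying the triangles on the new edge. The degree condition allows about $pn^2$ deletions in total, and $D$ is this budget divided by the cost of the cheaper option.

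For the upper bound, the arguments for triangles do not suffice. When $r\ge4$ and $p$ is near $n^{-2/(r+1)}$, most sets of $r-1$ vertices have no common neighbour, so a clique cannot be built one vertex at a time. The K\L R theorem does apply, but it does not detect sets of $o(pn^2)$ edges. Our main new tool, Lemma~\ref{Lem:Extension}, shows that the count behind a greedy embedding nevertheless gives the right prediction for all but $O(D)$ starting edges.

\medskip

We do not determine the best constant $C$ in Theorem~\ref{Thm:Main}, which is unknown even for triangles. It would also be interesting to find the analogue of $D$ for other graphs with a colour-critical edge.

\medskip

\paragraph{\bf Organisation}
Section~\ref{Sec:Tools} collects the results we quote. The constructions for Theorem~\ref{Thm:Construction} are in Section~\ref{Sec:Construction}. In Section~\ref{Sec:Aux} we establish the properties of $G(n,p)$ leading to Lemma~\ref{Lem:Extension}. Theorem~\ref{Thm:Structure} is proved in Section~\ref{Sec:Structure}, and Theorem~\ref{Thm:Main} in Section~\ref{Sec:Main}.

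\section{Tools}\label{Sec:Tools}

\paragraph{\bf Notation}
Throughout, $\Gamma=G(n,p)$ has vertex set $[n]$, and $n$ is large. When we distinguish ranges of $p$, we pass to subsequences. We write $x=y\pm z$ for $|x-y|\le z$.

For a graph $G$ and vertex sets $S$ and $X$, let $N_G(S,X)$ be the set of vertices in $X$ adjacent to every vertex of $S$. We omit $X$ if it is $V(G)$. Edges are treated as sets of two vertices, and $\deg_G(v,X)=|N_G(v,X)|$. When a spanning subgraph $H\subseteq\Gamma$ is given,
\[\mis(v,X)=\deg_\Gamma(v,X)-\deg_H(v,X)\]
is the number of edges from $v$ to $X$ which are missing from $H$.

Let $\lambda_s=n^{s-2}p^{\binom s2-1}$, which is the order of the expected number of copies of $K_s$ on an edge of $\Gamma$. Then $\lambda_2=1$, and $\ln\lambda_s$ is concave in $s$. We have $\lambda_r\ge1$ exactly when $p\ge n^{-2/(r+1)}$, and for $r\ge4$ we have $\lambda_r\ge\lambda_3$ exactly when $p\ge n^{-2/(r+2)}$. Hence
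\[D=pn^2/\Lambda\,,\qquad\text{where}\quad\Lambda=\max\big(1,\min(\lambda_3,\lambda_r)\big)\,.\]
By concavity, if $p\ge n^{-2/(r+1)}$ then
\begin{equation}\label{eq:Lambda}
\Lambda\le\lambda_s\qquad\text{for all }3\le s\le r\,.
\end{equation}
In this range, therefore, $D\ge p^{-1}n$, and also $D\ge p^{-4}$ if $r\ge4$.

\medskip

\paragraph{\bf Probability}
We use the inequalities of Chernoff, Janson and McDiarmid in the following forms (see~\cite[Chapter~2]{JLR}).

\begin{lemma}\label{Lem:Tails}
Let $Z$ be a random variable with mean $\mu$, and let $x>0$.
\begin{enumerate}
\item If $Z$ is a sum of independent variables with values in $[0,1]$, then we have $\Prob(Z\ge\mu+x)\le e^{-x^2/(2\mu+x)}$ and $\Prob(Z\le\mu-x)\le e^{-x^2/(2\mu)}$.
\item Suppose $Z$ counts the members of a family of edge sets which are contained in $\Gamma$. Let $\bar\Delta$ be the sum of $p^{|E\cup E'|}$ over all ordered pairs of intersecting members $E,E'$, possibly equal. Then $\Prob(Z\le\mu-x)\le e^{-x^2/(2\bar\Delta)}$.
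\item If $Z$ is a function of $m$ independent variables, each of which can change $Z$ by at most $b$, then $\Prob(Z\ge\mu+x)\le e^{-x^2/(2mb^2)}$.
\end{enumerate}
\end{lemma}

\medskip

\paragraph{\bf Sparse regularity}
The \emph{density} in $H$ of a pair $(X,Y)$ of disjoint sets is $e_H(X,Y)/(|X||Y|)$. The pair is \emph{$(\eps,p)$-regular} if for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$, the densities of $(X',Y')$ and $(X,Y)$ differ by at most $\eps p$. We need the regularity lemma of Kohayakawa and R\"odl~\cite{Koh}.

\begin{lemma}\label{Lem:SRL}
For each $0<\eps<1$ there is $t_1$ such that if $pn\to\infty$, then a.a.s.\ every spanning subgraph $H\subseteq\Gamma$ has a partition $[n]=V_0\cup V_1\cup\dots\cup V_t$ with $1/\eps\le t\le t_1$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$ such that, for each $i\in[t]$, at most $\eps t$ of the pairs $(V_i,V_j)$ with $j\in[t]\setminus\{i\}$ fail to be $(\eps,p)$-regular.
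\end{lemma}

To obtain this from the usual statement, apply the latter with $\eps^2/8$, asking for $t'\ge2/\eps$ clusters. Then move to $V_0$ the at most $\eps t'/2$ clusters which lie in more than $\eps t'/2$ irregular pairs.

The accompanying embedding lemma is a standard consequence of the K\L R theorem~\cite[Theorem~1.6]{CGSS}, see also~\cite{BMS,SaxTho}. (Pairs of different densities are first thinned at random to a common number of edges.)

\begin{lemma}\label{Lem:KLR}
For each $r\ge3$ and $d>0$ there is $\eps>0$ such that for each $\eta>0$ there is $C$ for which the following holds a.a.s.\ if $p\ge Cn^{-2/(r+1)}$. If in $H\subseteq\Gamma$ there are $r$ disjoint sets of a common size at least $\eta n$, any two of which form an $(\eps,p)$-regular pair of density at least $dp$, then $H$ contains $K_r$.
\end{lemma}

\medskip

\paragraph{\bf Containers}
The container method is due to Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{SaxTho}. The following version suits us because it assumes nothing about the degrees of the hypergraph.

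\begin{lemma}[Campos, Samotij~{\cite[Theorem~A]{CamSam}}]\label{Lem:Containers}
Let $\cK$ be an $\ell$-uniform hypergraph on a finite set $\Omega$, and let $0<\tau\le1/(8\ell^2)$. There is a family $\mathcal T$ of subsets of $\Omega$, each of size at most $8\ell^2\tau|\Omega|$, and for each $T\in\mathcal T$ a set $f(T)$ with $T\subseteq f(T)\subseteq\Omega$, such that the following hold.
\begin{enumerate}
\item For every independent set $I$ of $\cK$ there is $T\in\mathcal T$ with $T\subseteq I\subseteq f(T)$.
\item For every $T\in\mathcal T$ there is a family $\cG$ of subsets of $\Omega$, each of size at least two, such that $\sum_{E\in\cG}\tau^{|E|}\le\tau|\Omega|$ and every edge of $\cK$ inside $f(T)$ contains a member of $\cG$.
\end{enumerate}
\end{lemma}

For $\ell=1$ this is trivial: take $\mathcal T=\{\emptyset\}$ and let $f(\emptyset)$ be the largest independent set.

\section{Proof of Theorem~\ref{Thm:Construction}}\label{Sec:Construction}

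The main task is part~\ref{Con:D}. For large $p$ we join the graph of Theorem~\ref{Thm:ABKR} to $r-3$ independent sets. For smaller $p$ we start from an $(r-1)$-partite subgraph of $\Gamma$ and, as in~\cite{ABKR}, plant in one class a sparse random blow-up of a triangle-free graph of large chromatic number. We then destroy only the copies of $K_r$, rather than all the triangles on the planted edges. Two lemmas are needed. The first is the majority colouring argument of~\cite{ABKR}.

\begin{lemma}\label{Lem:Far}
Let $F$ be a graph on $[\ell]$ with $\chi(F)>q$, let $\zeta>0$, and let $B_1,\dots,B_\ell\subseteq[n]$ be disjoint sets of size at least $\zeta n$. For each $ij\in E(F)$, include each pair between $B_i$ and $B_j$ independently with probability $\rho\ge16q^2\zeta^{-2}/n$. Then a.a.s.\ the resulting graph has distance at least $\rho\zeta^2n^2/(2q^2)$ from $q$-partite.
\end{lemma}

\begin{lemma}\label{Lem:Cliques}
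Let $r\ge3$, $\theta>0$ and $\frac{\ln n}n\le p\le n^{-2/(r+2)}$. Consider a random graph on $[n]$ whose edges appear independently, each with probability at most $p$. If the expected number of copies of $K_r$ at each vertex is at most $\theta pn$, then a.a.s.\ every vertex is in at most $6\theta pn$ copies of $K_r$.
\end{lemma}

We prove these at the end of the section.

\begin{proof}[Proof of Theorem~\ref{Thm:Construction}]
We may assume $\gamma<1$. Let $\theta=\gamma/(12r)$, and let $c$ be sufficiently small in terms of $r$, $q$ and $\gamma$. By Chernoff's inequality, for any fixed set $B$, a.a.s.\ every vertex has $p|B|\pm\gamma pn/4$ neighbours in $B$. We use this for a bounded number of sets $B$.

\smallskip

\ref{Con:D}: Split $[n]$ as equally as possible into $A_1,\dots,A_{r-1}$.

Suppose first that $p\ge n^{-2/(r+2)}$, so that $D=p^{-1}n$. Apply Theorem~\ref{Thm:ABKR} with $\gamma/2$ to $\Gamma[A_1\cup A_2]$. To the triangle-free graph obtained, add all edges of $\Gamma$ between distinct sets among $A_1\cup A_2,A_3,\dots,A_{r-1}$. The result is $K_r$-free, has minimum degree at least $(\frac{r-2}{r-1}-\gamma)pn$, and has distance at least $cD$ from $q$-partite.

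Now suppose that $p<n^{-2/(r+2)}$, so that $\Lambda=\max(1,\lambda_r)\le\max(1,np^2)$. Fix a triangle-free graph $F$ on $[\ell]$ with $\chi(F)>q$, and split $A_1$ as equally as possible into $B_1,\dots,B_\ell$. Form $H_0$ by keeping each edge of $\Gamma$ between $B_i$ and $B_j$, for $ij\in E(F)$, independently with probability $\theta/\Lambda$. Since $pn/\Lambda\ge\min(pn,p^{-1})\to\infty$, Lemma~\ref{Lem:Far} applies with $\rho=\theta p/\Lambda$. So a.a.s.\ $H_0$ has distance at least $cD$ from $q$-partite.

Let $H_1$ consist of $H_0$ and the \emph{crossing} edges of $\Gamma$, which are those between different sets $A_i$. As $H_0$ is triangle-free, every $K_r$ in $H_1$ has exactly one edge in $H_0$. The expected number of copies at a vertex is therefore at most
\[n^{r-1}p^{\binom r2}\theta/\Lambda=\theta pn\lambda_r/\Lambda\le\theta pn\,.\]
Delete from $H_1$ every crossing edge which lies in a $K_r$. The remaining graph is $K_r$-free and contains $H_0$. By Lemma~\ref{Lem:Cliques}, a.a.s.\ each vertex loses at most $6r\theta pn=\gamma pn/2$ edges, so the minimum degree is as required.

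\smallskip

\ref{Con:below}: By Theorem~\ref{Thm:Dense} there is a $K_r$-free graph $F$ with $\chi(F)>q$ and $\delta(F)>(\delta_{r,q}-\gamma/2)v(F)$. Intersect $\Gamma$ with a balanced blow-up of $F$ on $[n]$, and apply Lemma~\ref{Lem:Far} with $\rho=p$.

\smallskip

\ref{Con:sparse}: Here $\lambda_r\le\theta$, so Lemma~\ref{Lem:Cliques} applies to $\Gamma$ itself. Deleting all edges in copies of $K_r$ a.a.s.\ costs each vertex at most $\gamma pn/2$ edges, and so removes at most $\gamma pn^2/4$ edges in total. Each $q$-colouring of $[n]$ has at least $\frac{n^2}{2q}-\frac n2$ monochromatic pairs. By Chernoff's inequality and a union bound over the $q^n$ colourings, a.a.s.\ each has at least $(\frac1{2q}-\frac\gamma2)pn^2$ monochromatic edges in $\Gamma$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Far}]
Given a $q$-colouring of $[n]$, give each $i\in[\ell]$ a most frequent colour of $B_i$. Some edge $ij$ of $F$ is monochromatic, so there are sets $B_i'\subseteq B_i$ and $B_j'\subseteq B_j$ of size at least $\zeta n/q$ with the same colour. For fixed such sets, the number of edges between them has mean at least $\rho\zeta^2n^2/q^2\ge16n$, and is less than half its mean with probability at most $e^{-2n}$. There are at most $4^n$ choices for the two sets.
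\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Cliques}]
If $p\le n^{-7/8}$, the expected number of pairs of intersecting triangles is $O(n^5p^6+n^4p^5)=o(1)$, so a.a.s.\ no vertex is in two copies of $K_r$.

Otherwise we estimate a high moment, as in~\cite{JOR}. Let $Z$ count the copies at a vertex~$v$, and let $j=\lceil2\ln n\rceil$. Condition on the presence of fewer than $j$ given copies at $v$. The copies at $v$ which meet these in no other vertex contribute at most $\theta pn$ to the conditional expectation of $Z$. The rest contribute at most
\[\sum_{s=2}^r(rj)^sn^{r-s}p^{\binom r2-\binom s2}=\sum_{s=2}^r(rj)^s\frac{\lambda_r}{\lambda_s}\le r(rj)^r\max(1,np^2)=o(pn)\,,\]
because $\lambda_s\ge\min(1,\lambda_r)$ and $\lambda_r\le np^2$. By induction $\Exp Z^j\le(2\theta pn)^j$. Hence $\Prob(Z>6\theta pn)\le3^{-j}\le n^{-2}$, and we take a union bound over $v$.
\end{proof}

\section{Auxiliary properties of \texorpdfstring{$G(n,p)$}{G(n,p)}}\label{Sec:Aux}

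We begin with estimates for degrees and common neighbourhoods. Part~\ref{Basics:Common} of the first lemma takes the place of the bad star argument of~\cite{ABKR}.

\begin{lemma}\label{Lem:Basics}
For each $0<\eps<1$ there is $L$ such that if $p\ge n^{-1/2}$, then a.a.s.\ $\Gamma$ has the following properties.
\begin{enumerate}
\item\label{Basics:Deg} Every vertex has degree at most $2pn$.
\item\label{Basics:Sets} For each $B\subseteq[n]$, all but at most $Lp^{-1}$ vertices $v$ have $\deg_\Gamma(v,B)=p|B|\pm\eps pn$.
\item\label{Basics:Common} For each spanning $H\subseteq\Gamma$ and each $X\subseteq[n]$, all but at most $4Lp^{-1}n$ edges $uv$ of $\Gamma$ satisfy
\[|N_H(uv,X)|\ge p^2|X|-p\mis(u,X)-p\mis(v,X)-4\eps p^2n\,.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{Basics:Deg} is immediate from Chernoff's inequality. Let $L=800\eps^{-2}$, let $m\ge4/\eps$, and let $A$ be a fixed set of at most $m$ vertices. We claim that, with probability at least $1-2e^{-m}$, for each $B\subseteq A$ all but at most $Lp^{-1}$ vertices $v\in A$ have $\deg_\Gamma(v,B)=p|B|\pm\eps pm/2$.

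If this fails for $B$, then there is a set $W\subseteq A$ of $w=\lceil L/(2p)\rceil$ vertices which all deviate in the same direction. For fixed $B$ and $W$, the variable $\frac12\sum_{v\in W}\deg_\Gamma(v,B)$ is a sum of independent variables in $[0,1]$ with mean $\frac p2\big(w|B|-|W\cap B|\big)$. It would have to differ from its mean by at least $\eps pwm/8$, which has probability at most $2\exp(-\eps^2pwm/128)\le2e^{-3m}$. The claim follows, as there are at most $4^m$ choices for $B$ and $W$.

Taking $A=[n]$ and $m=n$ gives~\ref{Basics:Sets}. Next expose the edges at a vertex $u$, and take $A=N_\Gamma(u)$ and $m=2pn$. By a union bound over $u$, a.a.s.\ for each $u$ and each $B\subseteq N_\Gamma(u)$, all but at most $Lp^{-1}$ neighbours $v$ of $u$ satisfy
\begin{equation}\label{eq:local}
\deg_\Gamma(v,B)=p|B|\pm\eps p^2n\,.
\end{equation}
Given $H$ and $X$, let $M_u=N_\Gamma(u,X)\setminus N_H(u,X)$. Discard the at most $2Ln$ edges at vertices which violate~\ref{Basics:Sets} for $X$. Also discard, for each $u$, the at most $2Lp^{-1}$ edges $uv$ for which~\eqref{eq:local} fails with $B=N_\Gamma(u,X)$ or $B=M_u$. Each remaining edge $uv$ has $|N_\Gamma(uv,X)|\ge p^2|X|-2\eps p^2n$, and part~\ref{Basics:Common} follows from
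\[|N_H(uv,X)|\ge|N_\Gamma(uv,X)|-\deg_\Gamma(v,M_u)-\deg_\Gamma(u,M_v)\,.\qedhere\]
\end{proof}

The next lemma says that an arbitrary graph $M$, which may be dense and may depend on $\Gamma$, has roughly the expected degrees inside the common neighbourhood of most edges.

\begin{lemma}\label{Lem:Degrees}
For each $0<\eps<1$ there is $L$ such that if $p\ge n^{-2/5}$ and $[n]=U\cup Y$ is a fixed partition, then a.a.s.\ the following holds for every graph $M$ on $Y$ and every $X\subseteq Y$. For all but at most $L(p^{-4}+p^{-1}n)$ edges $e$ of $\Gamma[U]$, all but at most $\eps p^2n$ vertices $x\in N_\Gamma(e,Y)$ satisfy
\begin{equation}\label{eq:inherit}
\deg_M\big(x,N_\Gamma(e,X)\big)\le p^2\deg_M(x,X)+\eps p^2n\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $p^2n\ge n^{1/5}$, a.a.s.\ any two vertices have at most $2p^2n$ common neighbours, and each pair $e\subseteq U$ has $|N_\Gamma(e,Y)|\le p^2|Y|+\eps p^2n/2$. For $B\subseteq Y$, let $P_B$ be the graph of all pairs $e\subseteq U$ with $|N_\Gamma(e,B)|>p^2|B|+\eps p^2n$. These pairs then satisfy $|N_\Gamma(e,Y\setminus B)|<p^2|Y\setminus B|-\eps p^2n/2$.

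Put $m=\lceil40\eps^{-2}p^{-2}\rceil$ and $\Delta=\lceil p^{-1}\rceil$. Fix $B$ and a graph $P$ on $U$ with $m$ edges and maximum degree at most $\Delta$. The variable $\sum_{e\in P}|N_\Gamma(e,Y\setminus B)|$ counts paths of length two, and has $\bar\Delta\le mp^2n(1+2\Delta p)\le5mp^2n$. By Janson's inequality, it is at least $\eps mp^2n/2$ below its mean with probability at most $\exp(-\eps^2mp^2n/40)\le e^{-n}$. There are at most $2^nn^{2m}=2^ne^{o(n)}$ choices for $B$ and $P$. So a.a.s.\ no $P_B$ contains such a graph $P$.

Consider a maximal subgraph of $P_B$ with maximum degree at most $\Delta$. It has fewer than $m$ edges, so at most $2mp$ vertices have degree $\Delta$ in it, and these vertices cover all other edges of $P_B$. It follows that for each $x\in Y$, at most $m+2mp\cdot2p^2n$ edges of $P_B\cap\Gamma$ lie inside $N_\Gamma(x)$.

Apply this for each $x$ with $B=N_M(x,X)$. We find that~\eqref{eq:inherit} fails for at most $n(m+4mp^3n)$ pairs $(e,x)$ with $e\in E(\Gamma[U])$ and $x\in N_\Gamma(e,Y)$. Dividing by $\eps p^2n$ proves the lemma with $L=164\eps^{-3}$.
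\end{proof}

We now come to the step in which $D$ appears. If $H$ is $K_r$-free, then for each edge $e$ of $H$, every set of $r-2$ vertices in $N_H(e)$ contains a non-edge of $H$. We show that almost all of these sets contain an edge of one graph $M$, whose degrees are controlled by the missing degrees of $H$. The edges $e$ are confined to a small set $U$, so that we can afford a union bound over all possibilities for $H$ at $U$.

\begin{lemma}\label{Lem:Model}
Let $r\ge4$ and $k=r-2$. For each $0<\eps<1$ there is $C$ such that the following holds a.a.s.\ if $p\ge n^{-2/(r+1)}$ and $[n]=U\cup Y$ is a fixed partition with $|U|\le\eps^4n/20$. For every $K_r$-free spanning $H\subseteq\Gamma$ there is a graph $M$ on $Y$ with these properties.
\begin{enumerate}
\item\label{Model:Deg} For each $X\subseteq Y$, all but at most $\eps n$ vertices $x\in Y$ have $p\deg_M(x,X)\le\mis(x,X)+\eps pn$.
\item\label{Model:Sets} For all but at most $CD$ edges $e$ of $H[U]$, at most $\eps(p^2n)^k$ of the $k$-subsets of $N_H(e,Y)$ are independent in $M$.
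\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=\binom k2$. Choose $0<\theta\le1/2$ with $\theta\ln(e/\theta)\le\eps^4/20$, and put $\tau=\theta p/(4\ell^2)$. First expose the graph $\Gamma_U$ of all edges of $\Gamma$ meeting $U$. A.a.s.\ the vertices of $U$ have degree at most $2pn$, and then $e(\Gamma_U)\le\eps^4pn^2/10$.

For each $J\subseteq\Gamma_U$, define an $\ell$-uniform hypergraph $\cK_J$ on $\binom Y2$ as follows. Its edges are the sets $\binom S2$, where $S$ is a $k$-subset of $N_J(e,Y)$ for some edge $e$ of $J[U]$. Apply Lemma~\ref{Lem:Containers} to $\cK_J$ and $\tau$, obtaining $\mathcal T_J$ and $f_J$. Members of $\mathcal T_J$ have size at most $\theta pn^2$. For $T\in\mathcal T_J$ let $M_{J,T}$ be the graph on $Y$ with edge set $\binom Y2\setminus f_J(T)$. None of these objects depends on $\Gamma[Y]$.

\begin{claim}\label{Cl:Sample}
A.a.s., for all $J\subseteq\Gamma_U$, all $T\in\mathcal T_J$ with $T\subseteq E(\Gamma)$, and all $X,X'\subseteq Y$, the graph $M=M_{J,T}$ satisfies
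\[\sum_{x\in X'}\deg_{\Gamma\cap M}(x,X)\ge p\sum_{x\in X'}\deg_M(x,X)-\eps^2pn^2\,.\]
\end{claim}

\begin{claimproof}
Fix $J$, $T$, $X$ and $X'$. Half of the left side is a sum of independent variables in $[0,1]$ with mean at most $pn^2/2$. So the inequality fails with probability at most $\exp(-\eps^4pn^2/4)$. Since $T$ is disjoint from $M$, this failure is independent of the event $T\subseteq E(\Gamma)$. Moreover,
\[\sum_{T\in\mathcal T_J}p^{|T|}\le\theta^{-\theta pn^2}(1+\theta p)^{n^2}\le\exp\big(\theta\ln(e/\theta)pn^2\big)\le\exp(\eps^4pn^2/20)\,.\]
The total probability of failure is thus at most $4^n\exp\big((\frac1{10}+\frac1{20}-\frac14)\eps^4pn^2\big)=o(1)$.
\end{claimproof}

For $S\subseteq Y$, let $w(S)$ be the number of edges of $\Gamma[U]$ inside $N_\Gamma(S)$. Put $\mu_s=n^2p^{2s+1}$ and $L=24\cdot4^k/\eps$. Call a set $S\subseteq Y$ of size $s$ \emph{heavy} if $3\le s\le k$ and $w(S)>L\max(1,\mu_s)$.

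\begin{claim}\label{Cl:Heavy}
A.a.s., for each edge $e$ of $\Gamma[U]$, at most $\frac\eps2(p^2n)^k$ of the $k$-subsets of $N_\Gamma(e,Y)$ contain a heavy set.
\end{claim}

\begin{claimproof}
Condition on $\Gamma[U]$, fix an edge $e$ of it, and condition also on the edges between $e$ and $Y$. Write $A=N_\Gamma(e,Y)$. We may assume that $\Gamma[U]$ has maximum degree at most $2pn$ and that $|A|\le2p^2n$. For an $s$-set $S\subseteq A$, we count separately $e$, the other edges meeting $e$, and the edges disjoint from $e$. This gives
\[\Exp\,w(S)\le1+4pn\cdot p^s+pn^2\cdot p^{2s}\le6\max(1,\mu_s)\,,\]
since $np^{s+1}\le\sqrt{\mu_s}$. So $S$ is heavy with probability at most $6/L$.

Let $Z$ be the number of $k$-subsets of $A$ containing a heavy set. Then $\Exp Z\le2^k\frac6L(2p^2n)^k=\frac\eps4(p^2n)^k$. Now $Z$ is a function of the independent sets $N_\Gamma(x,U\setminus e)$ for $x\in A$, each of which changes it by at most $|A|^{k-1}$. By McDiarmid's inequality, $Z>\frac\eps2(p^2n)^k$ has probability $\exp(-\Omega(p^2n))$. As $p^2n\ge n^{1/5}$, a union bound over $e$ finishes the proof.
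\end{claimproof}

Assume that the conclusions of both claims hold, and that any two vertices have at most $2p^2n$ common neighbours in $\Gamma$. Let $H$ be $K_r$-free and put $J=H\cap\Gamma_U$. Then $E(H[Y])$ is independent in $\cK_J$, so $T\subseteq E(H[Y])\subseteq f_J(T)$ for some $T\in\mathcal T_J$. We take $M=M_{J,T}$.

No edge of $M$ is in $H$, so $\deg_{\Gamma\cap M}(x,X)\le\mis(x,X)$. If more than $\eps n$ vertices violated~\ref{Model:Deg}, then taking $X'$ to be the set of these vertices would contradict Claim~\ref{Cl:Sample}.

For~\ref{Model:Sets} we count the pairs $(e,S)$ such that $e$ is an edge of $H[U]$ and $S$ is a $k$-subset of $N_H(e,Y)$ which is independent in $M$ and contains no heavy set. For each such pair, $\binom S2$ is an edge of $\cK_J$ inside $f_J(T)$. It therefore contains a member $E$ of the family $\cG$ given by Lemma~\ref{Lem:Containers}. (If $k=2$ this is impossible, and there are no such pairs.) The set $E$ consists of at least two pairs, so their union is a set of size $s$ with $3\le s\le k$, and this set is not heavy. Hence $E$ arises from at most $L\max(1,\mu_s)(2p^2n)^{k-s}$ pairs $(e,S)$. We have
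\[(p^2n)^sp^{\binom s2}=\lambda_{s+2}=\mu_s\lambda_s\qquad\text{and}\qquad p^{\binom s2}\le(4\ell^2/\theta)^\ell\,\tau^{|E|}\,.\]
With $L'=2^kL(4\ell^2/\theta)^\ell$, the number of pairs from which $E$ arises is therefore at most
\[L'(p^2n)^k\,\tau^{|E|}\max\Big(\frac1{\lambda_{s+2}},\frac1{\lambda_s}\Big)\le\frac{L'(p^2n)^k\,\tau^{|E|}}{\Lambda}\,,\]
by~\eqref{eq:Lambda}. Since $\sum_{E\in\cG}\tau^{|E|}\le pn^2$, there are at most $L'(p^2n)^kD$ pairs in all. So at most $2L'D/\eps$ edges $e$ occur in more than $\frac\eps2(p^2n)^k$ pairs. Together with Claim~\ref{Cl:Heavy}, this gives~\ref{Model:Sets}.
\end{proof}

The following lemma is the goal of this section. For $p=1$, its hypothesis is exactly what one needs to extend an edge $uv$ to a $K_r$ by picking vertices greedily from $X_1,X_2,\dots$ in turn.

\begin{lemma}[Extension Lemma]\label{Lem:Extension}
Let $r\ge3$ and $k=r-2$. For each $0<\xi<1$ there is $C$ such that the following holds a.a.s.\ if $p\ge n^{-2/(r+1)}$. Let $H\subseteq\Gamma$ be a $K_r$-free spanning subgraph, let $X_1,\dots,X_k\subseteq[n]$, and let $F\subseteq E(H)$. Suppose that
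\begin{equation}\label{eq:greedy}
\mis(u,X_a)+\mis(v,X_a)+\sum_{b<a}\mis(x_b,X_a)\le p|X_a|-\xi pn
\end{equation}
for all $uv\in F$, all $a\in[k]$ and all $x_1\in X_1,\dots,x_{a-1}\in X_{a-1}$. Then $|F|\le CD$.
\end{lemma}

\begin{proof}
If $r=3$, apply Lemma~\ref{Lem:Basics}\ref{Basics:Common} with $\eps=\xi/5$ to $X_1$. Every edge of $F$ must be one of the $O(p^{-1}n)$ exceptions, as it would otherwise lie in a triangle of $H$.

Let $r\ge4$, and choose $\eps>0$ with $(4k+4)\eps\le\xi/2$ and $\eps<(\xi/2)^k/k!$. Fix in advance a partition of $[n]$ into a bounded number of blocks, each of size at most $\eps^4n/40$. Assume the conclusions of Lemma~\ref{Lem:Basics}, and of Lemmas~\ref{Lem:Degrees} and~\ref{Lem:Model} for each union $U$ of two blocks. Every edge lies inside such a set $U$, so it suffices to show that $O(D)$ edges of $F$ lie inside a given $U$.

Put $Y=[n]\setminus U$, and let $M$ be given by Lemma~\ref{Lem:Model}. Let $Z$ consist of $U$ and the vertices violating Lemma~\ref{Lem:Model}\ref{Model:Deg} for one of the sets $X_a\cap Y$. Then $|Z|\le(k+1)\eps n$. Discard the exceptional edges of Lemma~\ref{Lem:Basics}\ref{Basics:Common} for the sets $X_a\setminus Z$, those of Lemma~\ref{Lem:Degrees} for $M$ and the sets $X_a\cap Y$, and those of Lemma~\ref{Lem:Model}\ref{Model:Sets}. By~\eqref{eq:Lambda}, we have discarded $O(D)$ edges.

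Suppose that some $e=uv\in F$ inside $U$ remains. Let $Z_e$ be the set of the at most $k\eps p^2n$ vertices of $N_\Gamma(e,Y)$ which violate~\eqref{eq:inherit} for one of the sets $X_a\cap Y$. We choose $x_1,\dots,x_k$ in turn, with $x_a\in N_H(e,X_a)\setminus(Z\cup Z_e)$ distinct from the earlier vertices and not adjacent to them in $M$. We have
\[\big|N_H(e,X_a)\setminus(Z\cup Z_e)\big|\ge p^2|X_a|-p\mis(u,X_a)-p\mis(v,X_a)-(2k+5)\eps p^2n\,.\]
Each earlier vertex $x_b$ lies outside $Z\cup Z_e$, so the number of its $M$-neighbours in this set is at most
\[p^2\deg_M(x_b,X_a\cap Y)+\eps p^2n\le p\mis(x_b,X_a)+2\eps p^2n\,.\]
By~\eqref{eq:greedy}, there are at least $\xi p^2n-(4k+3)\eps p^2n-k\ge\xi p^2n/2$ choices for $x_a$. Thus at least $(\xi p^2n/2)^k/k!>\eps(p^2n)^k$ of the $k$-subsets of $N_H(e,Y)$ are independent in $M$. But then $e$ was discarded, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Structure}}\label{Sec:Structure}

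Our plan is to take a regular partition of $H$ and to record, for each vertex, the proportion of its edges to each cluster that are missing. We call this the profile of the vertex. Two vertices will be adjacent in $G$ unless their profiles predict that an edge between them extends greedily to a $K_r$. The Extension Lemma shows that $G$ contains almost all of $H$, and a deterministic lemma shows that $G$ is $K_r$-free.

Classifying vertices by their neighbourhoods in a regular partition is an idea of \L uczak~\cite{Luc}, also used in~\cite{ABGKM,ABKR}. Gao and He~\cite{GaoHe} form a triangle-free graph from the classes by joining those which see disjoint sets of clusters. We keep track of the densities as well, because this lets us use only greedy embeddings and avoid inheritance of regularity.

We start with the deterministic lemma. Put $k=r-2$ and $\beta=2/(2r-3)$, so that $1-\beta=\frac{2r-5}{2r-3}$ and $(r-\frac32)\beta=1$. Write $\bar h$ for the mean of a function $h\colon[t]\to[0,1]$. Suppose that functions $g_1,\dots,g_t\colon[t]\to[0,1]$ are given. We call a pair of functions $h,h'\colon[t]\to[0,1]$ \emph{extendable} if there are $i_1,\dots,i_k\in[t]$ with
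\begin{equation}\label{eq:extendable}
h(i_a)+h'(i_a)+\sum_{b<a}g_{i_b}(i_a)<1\qquad\text{for all }a\in[k]\,.
\end{equation}
Let $I(h)=\{i:h(i)<1\}$. We call $h$ \emph{admissible} if $\bar h<\beta$ and there is no $i\in I(h)$ for which $(h,g_i)$ is extendable.

\begin{lemma}\label{Lem:Profiles}
Let $R$ be a $K_r$-free graph on $[t]$, and suppose that $\bar g_i<\beta$ and $I(g_i)=N_R(i)$ for all $i\in[t]$. If $h_1,\dots,h_r$ are admissible, and not necessarily distinct, then $(h_a,h_b)$ is extendable for some $a\ne b$.
\end{lemma}

\begin{proof}
We first give a sufficient condition for extendability.

\begin{claim}\label{Cl:Overlap}
Let $\bar h,\bar h'<\beta$. If $h'=1$ on a set $J$ with $\sum_{j\in J}h(j)\ge\beta t/2$, then $(h,h')$ is extendable.
\end{claim}

\begin{claimproof}
The function $\min(1,h+h')$ has mean less than $2\beta-\beta/2$. Given $i_1,\dots,i_{a-1}$ with $a\le k$, the function $\min(1,h+h')+\sum_{b<a}g_{i_b}$ therefore has mean less than $\frac32\beta+(r-3)\beta=1$. Let $i_a$ be a point where it is less than $1$.
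\end{claimproof}

For a $k$-clique $Q$ of $R$, put $\phi_Q=\max\big(0,1-\sum_{j\in Q}g_j\big)$. This function vanishes outside $N_R(Q)$ and has mean greater than $1-k\beta=\beta/2$. Thus
\begin{equation}\label{eq:phi}
|N_R(Q)|\ge\sum_{j\in N_R(Q)}\phi_Q(j)>\beta t/2\,.
\end{equation}
Since $R$ is $K_r$-free, $N_R(Q)$ is an independent set.

\begin{claim}\label{Cl:NoClique}
If $h$ is admissible, then $I(h)$ contains no $(r-1)$-clique of $R$.
\end{claim}

\begin{claimproof}
Suppose that $\{x_1,\dots,x_{r-1}\}\subseteq I(h)$ is a clique. We replace its vertices one at a time. Assume that $\{y_1,\dots,y_{a-1},x_a,\dots,x_{r-1}\}\subseteq I(h)$ is an $(r-1)$-clique, and let $Q$ be obtained by removing $x_a$ from it. As $x_a$ lies in the independent set $N_R(Q)$, we have $g_{x_a}=1$ on $N_R(Q)$. The pair $(h,g_{x_a})$ is not extendable, so Claim~\ref{Cl:Overlap} gives $\sum_{j\in N_R(Q)}h(j)<\beta t/2$. By~\eqref{eq:phi}, some $y_a\in N_R(Q)$ has $h(y_a)<\phi_Q(y_a)$, and hence
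\[h(y_a)+\sum_{j\in Q}g_j(y_a)<1\,.\]
In particular $Q\cup\{y_a\}$ is again an $(r-1)$-clique in $I(h)$, and we can continue. At the end, the sequence $y_2,\dots,y_{r-1}$ shows that $(h,g_{y_1})$ is extendable. This is impossible, because $y_1\in I(h)$.
\end{claimproof}

Now choose $A\subseteq[r]$ of least possible size $s$ such that some $(r-s)$-clique $Q$ of $R$ is contained in $I(h_a)$ for every $a\in A$. The choice $A=[r]$, $Q=\emptyset$ shows that there is such a set. We have $s\ne0$ as $R$ is $K_r$-free, and $s\ne1$ by Claim~\ref{Cl:NoClique}.

If $s\ge3$, then $\sum_{j\in Q}g_j+\frac12\sum_{a\in A}h_a$ has mean less than $(r-s/2)\beta\le1$. So it is less than $1$ at some $i$. This $i$ lies in $N_R(Q)$, and $h_a(i)=1$ for at most one $a\in A$. We can therefore add $i$ to $Q$ and remove an element from $A$, contrary to the choice of $A$.

Hence $A=\{a,b\}$ and $Q$ is a $k$-clique. By Claim~\ref{Cl:NoClique}, both $h_a$ and $h_b$ equal $1$ on $N_R(Q)$. By~\eqref{eq:phi} and Claim~\ref{Cl:Overlap}, the pair $(h_a,h_b)$ is extendable.
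\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Structure}]
We may assume $\gamma<1$. Choose $0<\sigma\le\gamma/10$ with $1/\sigma$ an integer. Let $0<\eps\le\sigma/(16r)$ be small enough for Lemma~\ref{Lem:KLR} with $d=\sigma$, and let $t_1$ be given by Lemma~\ref{Lem:SRL}. We shall use Lemma~\ref{Lem:KLR} with $\eta=1/(2t_1)$, Lemma~\ref{Lem:Basics} with $\eps/(2t_1)$ in place of $\eps$, and Lemma~\ref{Lem:Extension} with $\xi=\sigma/(8t_1)$. The implicit constants below depend only on these choices. Finally, let $\Lambda_0>1$ be a sufficiently large constant.

We first deal with small $p$. If $0<p\le1/n$, then a.a.s.\ $\Gamma$ has an isolated vertex and the statement is vacuous. If $p>1/n$ and $\Lambda\le\Lambda_0$, then a.a.s.\ $e(\Gamma)\le pn^2\le\Lambda_0D$, and we may take $G$ to be a balanced complete $(r-1)$-partite graph.

So assume that $\Lambda>\Lambda_0$. Then $\lambda_r>\Lambda_0$, so $p$ is large enough for all the lemmas just named, and we assume that $\Gamma$ satisfies their conclusions. Let $H$ be as in the theorem, and let $V_0,\dots,V_t$ be its partition from Lemma~\ref{Lem:SRL}. The common size $m$ of $V_1,\dots,V_t$ satisfies $n/(2t_1)\le m\le n/t\le\eps n$.

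Call a vertex $v$ \emph{typical} for a set $B$ if $\deg_\Gamma(v,B)=p|B|\pm\eps pm$. By Lemma~\ref{Lem:Basics}, for any $B$ all but $O(p^{-1})$ vertices are typical, and the others meet $O(n)$ edges. Hence
\begin{equation}\label{eq:upper}
\sum_{v\in V_i}\deg_\Gamma(v,B)\le pm\big(|B|+2\eps m\big)\qquad\text{for all }i\in[t]\text{ and }B\subseteq[n]\,.
\end{equation}
Let $W_0$ be the set of the $O(p^{-1})$ vertices which are not typical for one of $V_0,\dots,V_t$.

A \emph{profile} is a function from $[t]$ to $\{0,\sigma,2\sigma,\dots,1\}$. For $z\ge0$, let $\langle z\rangle$ be the least element of $\{0,\sigma,\dots,1\}$ which is at least $1-z$. Then $\langle z\rangle<1$ exactly when $z\ge\sigma$, and $\langle z\rangle\le1-z+\sigma$ whenever $z\le1+\sigma$. For $v\notin W_0$ define the profile $h_v$ by $h_v(i)=\langle\deg_H(v,V_i)/(pm)\rangle$, so that
\begin{equation}\label{eq:misv}
\mis(v,V_i)\le\big(h_v(i)+\eps\big)pm\,.
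\end{equation}
For distinct $i,j\in[t]$, let $d_{ij}=e_H(V_i,V_j)/(pm^2)$. Put $g_i(j)=\langle d_{ij}\rangle$ if $i\ne j$ and $(V_i,V_j)$ is $(\eps,p)$-regular, and put $g_i(j)=1$ otherwise. Let $R$ be the graph on $[t]$ whose edges are the pairs $ij$ with $g_i(j)<1$. These correspond to regular pairs of density at least $\sigma p$, so $R$ is $K_r$-free by Lemma~\ref{Lem:KLR}.

\begin{claim}\label{Cl:Means}
We have $\bar h_v<\beta$ for all $v\notin W_0$, and $\bar g_i<\beta$ for all $i\in[t]$.
\end{claim}

\begin{claimproof}
A vertex $v\notin W_0$ has at most $2\eps pn$ neighbours in $V_0$ and at most $(1+\eps)pm$ in each $V_i$. Since $tm\le n$, we get $\bar h_v\le1+\sigma-(\alpha+\gamma-2\eps)<1-\alpha\le\beta$.

Given $i$, let $B$ be the union of $V_0$, $V_i$ and the clusters forming irregular pairs with $V_i$. Then $|B|\le3\eps n$. By~\eqref{eq:upper} and the minimum degree of $H$, the sum of $d_{ij}$ over the regular pairs $(V_i,V_j)$ is at least $(\alpha+\gamma-5\eps)t$. Also by~\eqref{eq:upper}, each $d_{ij}$ is at most $1+2\eps$. Thus $\bar g_i\le1+\sigma-(\alpha+\gamma-5\eps)<\beta$.
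\end{claimproof}

For each ordered pair $(i,j)$ with $ij\in E(R)$, let
\[B_{ij}=\big\{x\in V_i:\mis(x,V_j)>(g_i(j)+2\eps)pm\big\}\,.\]
Every $x\in B_{ij}\setminus W_0$ has $\deg_H(x,V_j)<(d_{ij}-\eps)pm$. By regularity there are fewer than $\eps m$ such vertices, so $|B_{ij}|\le2\eps m$.

Call an edge $uv$ of $H$ \emph{bad} if there is a sequence $i_1,\dots,i_k$ forming a $k$-clique in $R$ such that
\begin{equation}\label{eq:bad}
\mis(u,V_{i_a})+\mis(v,V_{i_a})+pm\sum_{b<a}g_{i_b}(i_a)\le(1-\sigma/2)pm\qquad\text{for all }a\in[k]\,.
\end{equation}

\begin{claim}\label{Cl:Bad}
There are $O(D)$ bad edges. If $uv\in E(H)$ with $u,v\notin W_0$, and $(h_u,h_v)$ is extendable, then $uv$ is bad.
\end{claim}

\begin{claimproof}
Fix one of the at most $t_1^k$ sequences, and let $F$ be the set of edges of $H$ satisfying~\eqref{eq:bad} for it. Put $X_b=V_{i_b}\setminus\bigcup_{a>b}B_{i_bi_a}$, so that $|X_b|\ge(1-2r\eps)m$. For $uv\in F$, the left side of~\eqref{eq:greedy} is at most
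\[(1-\sigma/2+2r\eps)pm\le p|X_a|-\sigma pm/4\le p|X_a|-\xi pn\,.\]
Hence $|F|=O(D)$ by Lemma~\ref{Lem:Extension}.

For the second assertion, observe that a sequence satisfying~\eqref{eq:extendable} forms a $k$-clique in $R$. For profiles, the left side of~\eqref{eq:extendable} is a multiple of $\sigma$, and so is at most $1-\sigma$. Now~\eqref{eq:bad} follows from~\eqref{eq:misv}.
\end{claimproof}

For each profile $h$, let $A_h$ be the set of all $u\notin W_0$ such that $(h,h_u)$ is not extendable. Let $W$ consist of $W_0$, the vertices in at least $\sigma pm/2$ bad edges, and the vertices which are not typical for $W_0$, for some $B_{ij}$, or for some $A_h$. The number of these sets is bounded, so
\begin{equation}\label{eq:W}
|W|=O\big(p^{-1}+D/(pn)\big)=O\big(D/(pn)\big)=O(n/\Lambda)\,.
\end{equation}
Since $\Lambda_0$ is large, we have $|W|<\gamma n/2$.

\begin{claim}\label{Cl:Good}
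If $v\notin W$, then $h_v$ is admissible and $|A_{h_v}|\ge(\alpha+\gamma/2)n$.
\end{claim}

\begin{claimproof}
By Claim~\ref{Cl:Means} we have $\bar h_v<\beta$. Suppose that $i\in I(h_v)$, and that $i_1,\dots,i_k$ shows $(h_v,g_i)$ to be extendable. Then $ii_a\in E(R)$ for all $a$. The vertex $v$ has at least $\sigma pm$ neighbours in $V_i$ in the graph $H$, and at most $3k\eps pm\le\sigma pm/2$ of them lie in $\bigcup_aB_{ii_a}$. For each of the other neighbours $u$, the left side of~\eqref{eq:bad} is at most $(1-\sigma+3\eps)pm$, so $uv$ is bad. This contradicts $v\notin W$. Hence $h_v$ is admissible.

By Claim~\ref{Cl:Bad}, every $H$-neighbour of $v$ lies in $W_0$, lies in $A_{h_v}$, or is joined to $v$ by a bad edge. Therefore
\[(\alpha+\gamma)pn\le2\eps pm+\big(p|A_{h_v}|+\eps pm\big)+\sigma pm/2\,,\]
which gives the required bound.
\end{claimproof}

We can now define $G$. Fix a vertex $v_0\notin W$. Put $h'_v=h_v$ for $v\notin W$, and $h'_v=h_{v_0}$ for $v\in W$. Join $u$ and $v$ in $G$ if $(h'_u,h'_v)$ is not extendable.

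All the profiles $h'_v$ are admissible, so $G$ is $K_r$-free by Lemma~\ref{Lem:Profiles}. Applied to $r$ equal functions, that lemma also shows that each pair $(h'_v,h'_v)$ is extendable. So $G$ is a blow-up of a graph with at most $(1+1/\sigma)^{t_1}$ vertices. Each vertex $v$ is adjacent in $G$ to all of $A_{h'_v}\setminus W$, and hence $\delta(G)>\alpha n$ by Claim~\ref{Cl:Good}. Finally, an edge of $H$ which is not in $G$ either meets $W$ or is bad. By~\eqref{eq:W} and Claim~\ref{Cl:Bad}, there are at most $2pn|W|+O(D)=O(D)$ such edges.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Main}

It remains to combine the structure theorem with the dense result.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Since $\frac{2r-5}{2r-3}\le\delta_{r,q}<\frac{r-2}{r-1}$, we may apply Theorem~\ref{Thm:Structure} with $\alpha=\delta_{r,q}$. The graph $G$ which it provides is $q$-colourable by Theorem~\ref{Thm:Dense}. Deleting the at most $CD$ edges of $H$ outside $G$ therefore makes $H$ $q$-partite.

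For the other bound we may assume, as before, that $p>1/n$. Then a.a.s.\ $e(\Gamma)\le(\frac12+\gamma)pn^2$. A uniformly random $q$-colouring of $H$ has on average $e(H)/q\le(\frac1{2q}+\gamma)pn^2$ monochromatic edges, so some colouring has at most this many, and we delete them.
\end{proof}

\end{document}
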